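\documentclass{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\def\N{\mathbb{N}} \def\Z{\mathbb{Z}}
\newcommand{\cas}{\mathrm{c}_2}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\emp}{\varnothing}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{disc*}{Discussion}
\newtheorem*{discq*}{Discussion and Questions}

\title{A Short Proof of Knotting in the Petaluma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Even-Zohar, Hass, Linial and Nowik proved that the Casson invariant of a random knot with $2n+1$ petals takes any given value with probability at most $8/n^{1/10}$, so that every knot type becomes rare as $n$ grows. We give a short proof of this theorem, with the better bound $3/n^{1/4}$. It uses only the skein relation, the Cauchy--Schwarz inequality and the binomial distribution. Applying the same argument to the two halves of the knot improves the bound to $12/\sqrt{n}$.
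\end{abstract}

\section{Introduction}

One of the first things to ask about a model of random knots is whether its curves are knotted at all. Frisch and Wasserman~\cite{FW} and Delbr\"uck~\cite{Del} conjectured that long random curves almost always are. For lattice polygons this was proved by locating small connected summands~\cite{SW,Pip}; the survey~\cite{Eve} describes many other models. This note concerns the Petaluma model~\cite{EHLN16}, in which such summands are not expected to be common.

A \emph{petal diagram} is a closed plane curve made of $2n+1$ straight arcs through a common center, with neighboring tips joined so as to form $2n+1$ non-nested loops. Number the arcs in their order along the curve. A permutation $\pi \in S_{2n+1}$ lifts the curve to a knot, by placing the $j$th arc at height $\pi(j)$. Adams et al.~\cite{Adams} showed that every knot arises in this way. We write $K_{2n+1}$ for the knot given by a uniformly random~$\pi$.

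The \emph{Casson invariant} $\cas(K)$ is the quadratic coefficient of the Conway polynomial of~$K$. Even-Zohar, Hass, Linial and Nowik used it to settle the conjecture for petal diagrams. The case of random grid diagrams was later settled by Witte~\cite{Wit}.

\begin{thm}[{\cite[Theorem~5]{EHLN18}}]\label{old}
For all $n \in \N$ and $v \in \Z$ we have $P[\cas(K_{2n+1}) = v] \leq 8/n^{1/10}$. Hence $P[K_{2n+1} = K] \to 0$ as $n \to \infty$ for each knot $K$, including the unknot.
\end{thm}

Our purpose is to give a simple proof of this result. It comes with a better exponent.

\begin{thm}\label{main}
For all $n \in \N$ and $v \in \Z$,
$$ P\left[\cas(K_{2n+1}) = v\right] \;\leq\; \frac{3}{n^{1/4}} \;.$$
\end{thm}

Theorem~\ref{main} is proved in Section~\ref{rare}. It implies Theorem~\ref{old}, since $3/n^{1/4} \leq 8/n^{1/10}$ for all $n \geq 1$, and $K_{2n+1}=K$ forces $\cas(K_{2n+1})=\cas(K)$. A short supplement in Section~\ref{halves} doubles the exponent.

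\begin{thm}\label{sharper}
For all $n \in \N$ and $v \in \Z$,
$$ P\left[\cas(K_{2n+1}) = v\right] \;\leq\; \frac{12}{\sqrt{n}} \;.$$
\end{thm}

Our starting point is taken from~\cite{EHLN18}: swap the heights $2i-1$ and $2i$ at random, and follow $\cas$ by the skein relation. The outcome is a quadratic function of the swaps, whose linear coefficients are linking numbers. In~\cite{EHLN18} the quadratic part is an error term, and most of the work goes into finding linking numbers large enough to dominate it. This takes a petal representation of the smoothed links, a separate anti-concentration theorem for random links, two second moment estimates, and two applications of Erd\H{o}s's Littlewood--Offord theorem.

We use the quadratic part instead, and need none of these steps. Cut the knot into four quarters, and consider only the swaps between opposite quarters. They form two families, which interact exactly through the product of two independent binomial variables. This product prevents $\cas$ from concentrating, whatever the linking numbers may be.

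The two tools behind this observation are known. The rule by which two crossing changes interact in $\cas$ is classical. It can be read from the Gauss diagram formula of Polyak and Viro~\cite{PV}, and it appears as an error bound in~\cite[Lemma~10]{EHLN18}. Our use of Cauchy--Schwarz is the \emph{decoupling} method of Rosi\'nski and Samorodnitsky~\cite{RS} and Costello, Tao and Vu~\cite{CTV}, in the one-sided form due to Costello and Vu~\cite{CV}. We prove what we need of both.

Each of the next two sections closes with a brief discussion.

\section{Every Knot is Rare}\label{rare}

We first study an ordinary oriented knot diagram in which some crossings are chosen at random, and then find such a diagram inside the Petaluma model.

The one result we quote is the skein relation for the Casson invariant~\cite[Chapter~8]{Lic}. Suppose that the knot diagrams $K_+$ and $K_-$ differ at a single crossing, which is positive in $K_+$ and negative in $K_-$. Let $L$ be the 2-component link given by the oriented smoothing of that crossing. Then
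\begin{equation}\label{skein}
\cas(K_+) - \cas(K_-) \;=\; \lk(L) \;,
\end{equation}
where the \emph{linking number} $\lk(L)$ is half the sum of the signs of the crossings between the two components.

Two crossings $a$ and $b$ are \emph{interlaced} if the knot visits them in the cyclic order $a,b,a,b$. Equivalently, smoothing $a$ puts the two strands at $b$ in different components.

Fix a diagram with two disjoint sets of crossings, $R$ (red) and $B$ (blue), such that \emph{every red crossing is interlaced with every blue one}. For $X \subseteq R$ and $Y \subseteq B$, make the crossings in $X \cup Y$ positive, make the other colored crossings negative, and leave the uncolored ones as they are. Let $f(X,Y)$ be the Casson invariant of the resulting knot.

\begin{lemma}\label{product}
For all $X \subseteq R$ and $Y \subseteq B$,
$$ f(X,Y) - f(\emp,Y) \;=\; f(X,\emp) - f(\emp,\emp) \;+\; |X|\,|Y| \;.$$
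\end{lemma}

\begin{proof}
Switch the crossings of $X$ from negative to positive one at a time, in a fixed order. By~\eqref{skein}, this expresses $f(X,Y)-f(\emp,Y)$ as the sum of the linking numbers of $|X|$ links, each obtained by smoothing a red crossing. In each of these links, every blue crossing is between the two components. Hence each linking number is larger by exactly $|Y|$ than it is when all blue crossings are negative.
\end{proof}

The next lemma shows that the term $|X|\,|Y|$ is enough to spread out the values of~$f$.

\begin{lemma}\label{spread}
If $X \subseteq R$ and $Y \subseteq B$ are independent uniformly random subsets, then
$$ \sum_{v \in \Z} P\left[f(X,Y)=v\right]^2 \;\leq\; \frac{1}{\sqrt{|R|+1}} + \frac{1}{\sqrt{|B|+1}} \;.$$
\end{lemma}

\begin{proof}
Let $X'$ be another uniform subset of $R$, independent of $(X,Y)$. By Cauchy--Schwarz,
$$ P\left[f(X,Y)=v\right]^2 \;\leq\; E\left[\,P\left[f(X,Y)=v \mid Y\right]^2\,\right] \;=\; P\left[f(X,Y)=f(X',Y)=v\right] \;.$$
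The sum over $v$ is therefore at most the probability that $f(X,Y)=f(X',Y)$. By Lemma~\ref{product}, this event is the same as
$$ \left(|X|-|X'|\right)\,|Y| \;=\; f(X',\emp) - f(X,\emp) \;.$$
We now use the standard bound on binomial coefficients, Lemma~\ref{binomial}(a) below. The probability that $|X|=|X'|$ is at most $1/\sqrt{|R|+1}$. Given any $X$ and $X'$ of different sizes, the equation allows at most one value of $|Y|$, so it holds with probability at most $1/\sqrt{|B|+1}$.
\end{proof}

For completeness, we include the two facts about binomial variables that the argument uses.

\begin{lemma}\label{binomial}
\textup{(a)} For all $0 \leq j \leq m$ we have $\binom{m}{j}/2^m \leq 1/\sqrt{m+1}$.

\noindent\textup{(b)} If $Z \sim \mathrm{Bin}(n,q)$ with $nq>0$, then $E\left[1/\sqrt{Z+1}\,\right] \leq 1/\sqrt{nq}$.
\end{lemma}

\begin{proof}
(a) Let $k = \lceil m/2 \rceil$. The maximum over $j$ equals $\prod_{i=1}^k \frac{2i-1}{2i}$, and its square is at most $\prod_{i=1}^k \frac{2i-1}{2i+1} = \frac{1}{2k+1} \leq \frac{1}{m+1}$.

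(b) The identity $\frac{1}{j+1}\binom{n}{j} = \frac{1}{n+1}\binom{n+1}{j+1}$ gives $E\big[\frac{1}{Z+1}\big] = \frac{1-(1-q)^{n+1}}{(n+1)q} \leq \frac{1}{nq}$. Now apply Cauchy--Schwarz.
\end{proof}

It remains to find the red and blue crossings in a petal diagram. We generate the permutation from independent labels, so that the number of crossings of each color is exactly binomial.

\begin{proof}[Proof of Theorem~\ref{main}]
Displace the straight arcs slightly sideways near the center, in the same generic way for all~$\pi$. This preserves the knot type and gives an ordinary diagram. It has exactly one crossing for each pair of arcs, at which the higher arc passes over.

Let $U_1,\dots,U_{2n+1}$ be independent and uniform in $[0,1]$. Sort these numbers, and attach them to the arcs as labels that increase along the curve. Give height $h$ to the arc labeled $U_h$. By symmetry, the resulting permutation is uniform.

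Now reveal $U_{2n+1}$ and, for each $i \in \{1,\dots,n\}$, the \emph{unordered} pair $M_i = \{U_{2i-1},U_{2i}\}$. Denote this information by~$M$. It determines which two arcs occupy the heights $2i-1$ and $2i$. Let $z_i$ be their crossing. At every crossing other than $z_1,\dots,z_n$, it also determines which arc is higher. Given~$M$, the $2^n$ ways to order the pairs are equally likely, so the signs of $z_1,\dots,z_n$ are independent and uniform.

Divide $[0,1]$ into consecutive equal intervals $I_1,I_2,I_3,I_4$, and let
$$ R \;=\; \{z_i : M_i \text{ meets both } I_1 \text{ and } I_3\} \;, \qquad B \;=\; \{z_i : M_i \text{ meets both } I_2 \text{ and } I_4\} \;.$$
These sets depend only on~$M$. Since the labels increase along the curve, every red crossing is interlaced with every blue one. Thus Lemma~\ref{spread} applies once we condition on $M$ and on the signs of the uncolored~$z_i$. Call this combined information~$\mathcal{F}$.

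The pairs $M_i$ are independent, and each yields a given color with probability $2 \cdot \frac14 \cdot \frac14$. Hence $|R|$ and $|B|$ are each distributed as $\mathrm{Bin}(n,1/8)$. By Cauchy--Schwarz and Lemmas~\ref{spread} and~\ref{binomial}(b),
\begin{align*}
P\left[\cas(K_{2n+1})=v\right]^2 \;&\leq\; E\left[\,P\left[\cas(K_{2n+1})=v \mid \mathcal{F}\,\right]^2\,\right] \\
&\leq\; E\left[\frac{1}{\sqrt{|R|+1}} + \frac{1}{\sqrt{|B|+1}}\right] \;\leq\; 2\sqrt{\frac{8}{n}} \;\leq\; \frac{9}{\sqrt{n}} \;.
\end{align*}
Taking square roots completes the proof.
\end{proof}

\begin{disc*}
The shape of the petals played no part. We only used that the curve consists of consecutive arcs at different heights, every two of which cross once. Lemma~\ref{spread} assumes nothing about the uncolored crossings, or about interlacing within one color. It can therefore be applied in any model where two large, mutually interlaced sets of crossings have conditionally independent uniform signs.
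\end{disc*}

\section{Two Halves and a Better Rate}\label{halves}

Lemma~\ref{spread} bounds a sum of squares, of which we have used just one term. The whole sum controls the point probabilities of a sum of two independent variables. We obtain two such variables by running the construction separately in each half of the knot.

\begin{proof}[Proof of Theorem~\ref{sharper}]
Keep $M$ and $z_1,\dots,z_n$ as above, but divide $[0,1]$ into consecutive equal intervals $J_1,\dots,J_8$. Let $C_{ab}$ be the set of those $z_i$ for which $M_i$ meets both $J_a$ and $J_b$. We use the four sets $C_{13}, C_{24}, C_{57}, C_{68}$, each of which has size distributed as $\mathrm{Bin}(n,1/32)$.

Condition on $M$ and on the signs of the $z_i$ outside these four sets. The positive crossings in them form independent uniform subsets $S \subseteq C_{13} \cup C_{24}$ and $T \subseteq C_{57} \cup C_{68}$. Let $g(S,T)$ be the Casson invariant of the corresponding knot.

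Both visits to a crossing in $C_{13} \cup C_{24}$ precede both visits to any crossing in $C_{57} \cup C_{68}$, so no two such crossings are interlaced. If we switch the crossings of $S$ one at a time, the linking numbers in~\eqref{skein} therefore do not depend on~$T$. Hence
$$ g(S,T) \;=\; g(S,\emp) + g(\emp,T) - g(\emp,\emp) \;.$$
Let $\alpha$ and $\beta$ be the conditional probability mass functions of $g(S,\emp)$ and $g(\emp,T)$. Lemma~\ref{spread} applies to the first with $(R,B) = (C_{13},C_{24})$, and to the second with $(R,B) = (C_{57},C_{68})$. With $w = v + g(\emp,\emp)$, the conditional probability that $g(S,T)=v$ is
$$ \sum_{u \in \Z} \alpha(u)\,\beta(w-u) \;\leq\; \frac12 \sum_{u \in \Z} \left(\alpha(u)^2 + \beta(u)^2\right) \;\leq\; \frac12 \sum_{C} \frac{1}{\sqrt{|C|+1}} \;,$$
where $C$ runs over the four sets. By Lemma~\ref{binomial}(b), the expectation of the right-hand side is at most $2\sqrt{32/n} \leq 12/\sqrt{n}$.
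\end{proof}

\begin{discq*} ~
\begin{enumerate}
\item
Kwan and Sauermann~\cite{KS} proved that a quadratic polynomial in independent uniform signs takes each value with probability $O(1/\sqrt{m})$, provided that fixing fewer than $m$ signs cannot make it constant. By Lemma~\ref{product}, our $f$ has this property with $m = \min(|R|,|B|)$. Their much deeper theorem thus offers another route to the order of magnitude in Theorem~\ref{sharper}.
\item
The authors of~\cite{EHLN18} ask for a bound of $O(n^{-2})$ on $P[\cas(K_{2n+1})=v]$, and conjecture that $P[K_{2n+1}=K]$ decays at least exponentially. Neither is proved here. Our argument varies at most $n$ of the $\binom{2n+1}{2}$ crossings. Can interlacing be exploited for larger rearrangements of the heights?
\end{enumerate}
\end{discq*}

{\footnotesize
\begin{thebibliography}{EHLN18}

\bibitem[ACD$^+$15]{Adams}
C.~Adams, T.~Crawford, B.~DeMeo, M.~Landry, A.~T. Lin, M.~Montee, S.~Park, S.~Venkatesh, and F.~Yhee.
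Knot projections with a single multi-crossing.
\emph{J. Knot Theory Ramifications}, 24(3):1550011, 2015.

\bibitem[CTV06]{CTV}
K.~P. Costello, T.~Tao, and V.~Vu.
Random symmetric matrices are almost surely nonsingular.
\emph{Duke Math. J.}, 135(2):395--413, 2006.

\bibitem[CV08]{CV}
K.~P. Costello and V.~Vu.
The rank of random graphs.
\emph{Random Structures Algorithms}, 33(3):269--285, 2008.

\bibitem[Del62]{Del}
M.~Delbr\"uck.
Knotting problems in biology.
\emph{Proc. Sympos. Appl. Math.}, 14:55--63, 1962.

\bibitem[EHLN16]{EHLN16}
C.~Even-Zohar, J.~Hass, N.~Linial, and T.~Nowik.
Invariants of random knots and links.
\emph{Discrete Comput. Geom.}, 56(2):274--314, 2016.

\bibitem[EHLN18]{EHLN18}
C.~Even-Zohar, J.~Hass, N.~Linial, and T.~Nowik.
The distribution of knots in the Petaluma model.
\emph{Algebr. Geom. Topol.}, 18(6):3647--3667, 2018. Statements are numbered as in arXiv:1706.06571.

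\bibitem[Eve17]{Eve}
C.~Even-Zohar.
Models of random knots.
\emph{J. Appl. Comput. Topol.}, 1(2):263--296, 2017.

\bibitem[FW61]{FW}
H.~L. Frisch and E.~Wasserman.
Chemical topology.
\emph{J. Amer. Chem. Soc.}, 83(18):3789--3795, 1961.

\bibitem[KS23]{KS}
M.~Kwan and L.~Sauermann.
Resolution of the quadratic Littlewood--Offord problem.
arXiv:2312.13826, 2023.

\bibitem[Lic97]{Lic}
W.~B.~R. Lickorish.
\emph{An Introduction to Knot Theory}.
Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem[Pip89]{Pip}
N.~Pippenger.
Knots in random walks.
\emph{Discrete Appl. Math.}, 25(3):273--278, 1989.

\bibitem[PV01]{PV}
M.~Polyak and O.~Viro.
On the Casson knot invariant.
\emph{J. Knot Theory Ramifications}, 10(5):711--738, 2001.

\bibitem[RS96]{RS}
J.~Rosi\'nski and G.~Samorodnitsky.
Symmetrization and concentration inequalities for multilinear forms with applications to zero-one laws for L\'evy chaos.
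\emph{Ann. Probab.}, 24(1):422--437, 1996.

\bibitem[SW88]{SW}
D.~W. Sumners and S.~G. Whittington.
Knots in self-avoiding walks.
\emph{J. Phys. A}, 21(7):1689--1694, 1988.

\bibitem[Wit19]{Wit}
S.~L. Witte.
\emph{Link Nomenclature, Random Grid Diagrams, and Markov Chain Methods in Knot Theory}.
PhD thesis, University of California, Davis, 2019.

\end{thebibliography}
}

\end{document}
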